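\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mc}[theorem]{Main Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\gC}{{\mathfrak C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Ev}{{\rm Ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage #1}:\ }

\begin{document}

\title[Definable groups over arbitrary sets]{Definable groups over arbitrary sets for 2-dependent and $n$-dependent theories}
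\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, groups, connected components, $n$-dependent theories}

\begin{abstract}
Let $G$ be a type-definable group in a 2-dependent theory $T$, and let $G_A$ be any one of $G^0_A,G^{00}_A,G^\infty_A$. We prove that for arbitrary sets $A,B$ there is $C\subseteq A$ of cardinality $\le|T|+|B|$ such that $G_{A\cup B}=G_A\cap G_{C\cup B}$, and that this bound is optimal. Earlier results required $A$ to be a sufficiently saturated model and gave bounds of at least $\beth_2$. For $n$-dependent $T$ we get the corresponding formula, with the same bound, for $n-1$ suitably independent sets, and for $n$ such sets we get a formula with no $C$ at all. For $n=3$ the independence assumption cannot be omitted.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $T$ be a complete first order theory with monster model $\gC$, and let $G$ be a group type-definable over $\emptyset$. For a small set $A$ there is a least subgroup $G^{00}_A$ of bounded index which is type-definable over $A$, and a least one $G^\infty_A$ which is invariant over $A$. There is also $G^0_A$, the intersection of the relatively $A$-definable subgroups of finite index. How do these groups change when $A$ grows?

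For dependent $T$ they do not change. For $G^0$ this goes back to Baldwin and Saxl \cite{BS}, and for $G^{00}$ it is due to Shelah \cite{Sh876}. For $G^\infty$ it was proved by Shelah \cite[\S1]{Sh886} when $G$ is abelian and by Gismatullin \cite{Gi} in general.

For 2-dependent $T$ they may change, see Hempel \cite{He}. However, Shelah \cite[\S2]{Sh886} proved that if $M$ is $\kappa$-saturated and $\bar b$ is finite, then
\[
G^{00}_{M\cup\bar b}=G^{00}_M\cap G^{00}_{C\cup\bar b}\quad\text{for some }C\subseteq M\text{ with }|C|<\kappa .
\]
Here $\kappa=\beth_2(|T|)^+$, or $\kappa=(|T|^{\aleph_0}+\beth_2)^+$. Chernikov and Hempel extended this to $n$-dependent $T$, first for $G^{00}$ in \cite{CH2} and then for $G^\infty$, with $G$ not necessarily abelian, in \cite{CH3}. They consider a model and $n-1$ finite tuples in ``generic position'', a condition phrased through $\kappa$-coheirs, and get $|C|\le\beth_2(|T|)$.

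Is the saturation needed, and what is the right cardinal? Our main result, Theorem \ref{two}, answers both questions.

\medskip\noindent
(A) \emph{If $T$ is 2-dependent, then for all sets $A,B$ there is $C\subseteq A$ with $|C|\le|T|+|B|$ such that}
\[
G^\iota_{A\cup B}=G^\iota_A\cap G^\iota_{C\cup B}\qquad\text{for }\iota=0,00,\infty .
\]

So $A$ need not even be a model, and for countable $T$ and finite $B$ a countable $C$ suffices. Neither $|T|$ nor $|B|$ can be lowered (Example \ref{sharp}). For $G^\infty$ the theorem also gives a linear bound on word lengths, with an absolute constant.

For $n$-dependent $T$ we use a condition called freeness (Definition \ref{free}). It follows from generic position, and the version needed for $G^0$ and $G^\infty$ can be met over every model (Claim \ref{freeex}). Let $B$ be the union of the sets $B_i$, and let $B^i$ be the union of the $B_j$ with $j\ne i$. Theorem \ref{many} says:

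\medskip\noindent
(B) \emph{Let $T$ be $n$-dependent. If $B_0,\dots,B_{n-1}$ are free over $A$, then}
\[
G^\iota_{A\cup B}=\bigcap_{i<n}G^\iota_{A\cup B^i}.
\]
\emph{If $B_0,\dots,B_{n-2}$ are free over $A$, then for some $C\subseteq A$ with $|C|\le|T|+|B|$,}
\[
G^\iota_{A\cup B}=G^\iota_{C\cup B}\cap\bigcap_{i<n-1}G^\iota_{A\cup B^i}.
\]

The second half contains the theorems quoted from \cite{CH2}, \cite{CH3}, with $|T|$ in place of $\beth_2(|T|)$. In view of (A) one may hope to drop freeness. Example \ref{tree} shows that for $n=3$ this is impossible, even when $A$ is a $\kappa$-saturated model and $B_0,B_1$ are singletons, each a $\kappa$-coheir over the other.

The proofs use several earlier ideas. Getting independence by multiplying witnesses comes from \cite{BS}, and replacing witnesses by quotients of neighbours in an indiscernible sequence comes from \cite{Sh886}. For non-abelian $G$, working up to conjugation with powers of the sets $X_A$ below comes from \cite{Gi}; such powers are also the main tool for $G^\infty$ in \cite{CH3}. We combine these ideas in one finitary statement on arrays, Main Claim \ref{main}, which removes the need for the Erd\H os--Rado theorem. Saturation is replaced by Claim \ref{amalg}, which holds for every $T$. The qualitative form of that claim follows from Hanson's full existence theorem for bounded ultraimaginary independence \cite{Ha}. We want uniform exponents, and prove it directly.

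\section{Subgroups of bounded index over arbitrary sets}

In this section $T$ is arbitrary. The goal is Claim \ref{amalg}: any two extensions of $A$ can be placed so that their components generate the component over $A$ in a bounded number of steps.

\begin{context}
(a) $\gC$ is a saturated model of $T$ of cardinality $\bar\kappa>|T|\ge\aleph_0$. For convenience $\bar\kappa$ is strongly inaccessible. Parameter sets, tuples and models $M,N\prec\gC$ have size $<\bar\kappa$, and ``bounded'' means $<\bar\kappa$.

\noindent
(b) $G$ is a group type-definable over $\emptyset$, whose operations are restrictions of $\emptyset$-definable functions. If parameters are needed, we add them to the vocabulary.
\end{context}

\begin{notation}
We write $AB$ for the union of parameter sets, and identify a tuple with its range when convenient. For $X\subseteq G$, $X^k$ is the set of products of $k$ members of $X$, and $X^0=\{1\}$. The conjugacy class of $g$ is $g^G$. A subset of $G$ is \emph{normal} if it is closed under conjugation. Note that $XY=YX$ when $X$ is normal.
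\end{notation}

\begin{definition}\label{D}
1) $X_A$ is the set of all $a_0^{-1}a_1$, where $\langle a_t:t<\omega\rangle$ is a (possibly constant) sequence in $G$ indiscernible over $A$. Let $Z_A=\bigcup\{g^G:g\in X_A\}$.

\noindent
2) For $\iota\in\{0,00,\infty\}$, usually suppressed, let
\[
D_A=\begin{cases}Z_A&\text{if }\iota=\infty,\\ G^\iota_A&\text{otherwise,}\end{cases}
\qquad
\mu=\begin{cases}\aleph_1&\text{if }\iota=00,\\ \aleph_0&\text{otherwise.}\end{cases}
\]
\end{definition}

The following is standard, see \cite{Gi}.

\begin{observation}\label{basic}
1) $X_A$ contains $1$, is closed under inverses, decreases as $A$ grows, and is the intersection of the $X_{\bar a}$ for finite $\bar a$ from $A$. The relation ``$x\in X_{\bar y}$'' is type-definable over $\emptyset$. The same holds for $Z^k_A$.

\noindent
2) If $g\in X_A$ and $\bar d$ is a tuple, then $g\in X_{A\bar d'}$ for some $\bar d'\equiv_A\bar d$.

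\noindent
3) If $a,b\in G$ have the same type over a model $M$, then $a^{-1}b\in X_M^2$.

\noindent
4) $G^\infty_A$ is generated by $X_A$ and has index $\le2^{|T|+|A|}$. The groups $G^\infty_A\subseteq G^{00}_A\subseteq G^0_A$ are normal.

\noindent
5) $D_A$ is normal, closed under inverses and type-definable over $A$. It includes $Z_A$ and decreases as $A$ grows. Also $\sigma(D_A)=D_{\sigma(A)}$ for $\sigma\in\Aut(\gC)$, and $G^\iota_A=\bigcup_kD_A^k$.
\end{observation}

\begin{proof}
1) By compactness. For inverses, extend the sequence to order type $\mathbb Z$ and reverse it.

2) By Ramsey's theorem, compactness and an automorphism over $A$.

3) Let $I$ be a Morley sequence over $Mab$ of a global coheir of $\tp(a/M)$. Both $a\cat I$ and $b\cat I$ are indiscernible over $M$.

4) Indiscernible sequences can be stretched, so an $A$-invariant subgroup of bounded index includes $X_A$. By (1) and (3), the group generated by $X_A$ has index $\le 2^{|T|+|A|}$. The intersection of the $G$-conjugates of an $A$-invariant subgroup $H$ of bounded index is again $A$-invariant of bounded index. It is type-definable over $A$ (or relatively $A$-definable of finite index) if $H$ is. This gives normality.

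5) By the previous parts.
\end{proof}

\begin{observation}\label{local}
Let $k\ge1$ and let $\psi$ be a formula over $A$ with $D_A^k\subseteq\psi(\gC)$. Then we can write $\psi=\psi(x,\bar a)$, with $\bar a$ from $A$ of length $<\mu$, and find $q\subseteq\tp(\bar a)$ of cardinality $<\mu$ such that
\[
\bar a'\text{ realizes }q\ \Rightarrow\ D^k_{\bar a'}\subseteq\psi(\gC,\bar a').
\]
In particular, if $g\notin D_A^k$ then $g\notin D^k_{A'}$ for some countable $A'\subseteq A$.
\end{observation}

\begin{proof}
Call a property of $\bar y$ \emph{open} if its negation is type-definable over $\emptyset$. An open property of $\bar a$ follows from a single formula of $\tp(\bar a)$.

For $\iota=\infty$, compactness gives a finite $\bar a$ with $Z^k_{\bar a}\subseteq\psi(\gC,\bar a)$. This property is open.

For $\iota=0$, compactness gives a subgroup $G\cap\chi(\gC,\bar a)$ of finite index inside $\psi(\gC,\bar a)$, with $\bar a$ finite. Use the open property ``$G\cap\chi(\gC,\bar y)$ is a subgroup which includes $X_{\bar y}$ and is included in $\psi(\gC,\bar y)$''. Such a subgroup has bounded, hence finite, index.

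For $\iota=00$, choose by compactness formulas $\psi_j$ over $A$ $(j<\omega)$, true on $G^{00}_A$, such that $\psi_0=\psi$ and the sets $P_j=G\cap\psi_j(\gC)$ satisfy $P_{j+1}^{-1}P_{j+1}\subseteq P_j$. Let $\bar a$ list their parameters. Then $\bigcap_jP_j$ is an $\bar a$-invariant subgroup of bounded index. So $\bar a$ has the countably many open properties
\[
X_{\bar y}\subseteq P_j(\bar y),\qquad P_{j+1}(\bar y)^{-1}P_{j+1}(\bar y)\subseteq P_j(\bar y).
\]
If $\bar a'$ has them, then $\bigcap_jP_j(\bar a')$ is a subgroup of bounded index, type-definable over $\bar a'$. Hence it includes $G^{00}_{\bar a'}$.
\end{proof}

\begin{claim}\label{amalg}
For any sets $A,B,B'$ there is $\sigma\in\Aut(\gC/A)$ such that
\[
D_A\subseteq D^3_{AB}\,D^3_{A\sigma(B')}.
\]
\end{claim}

\begin{proof}
Fix a model $N\supseteq AB$. For a tuple $\bar d$ let
\[
U(\bar d)=\{\tp(g/N):g\in X_{A\bar d}\}.
\]
This set decreases when $\bar d$ is lengthened. Call a set $U$ of complete types over $N$ of members of $G$ \emph{attainable} if every tuple $\bar d$, of any length, has an $A$-conjugate $\bar d'$ with $U\subseteq U(\bar d')$.

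\begin{enumerate}
\item[$\circledast_1$] There is a maximal attainable set $U$.
\end{enumerate}
[Why? The empty set is attainable. For each $p$, the condition ``$p\in U(\bar y)$'' is type-definable over $N$. So by compactness the union of a chain of attainable sets is attainable.]

\begin{enumerate}
\item[$\circledast_2$] There is $\bar d$, listing a model which includes $AB'$, such that if $\bar d'\equiv_A\bar d$ and $U\subseteq U(\bar d')$ then $U(\bar d')=U$.
\end{enumerate}
[Why? For each $p\notin U$ take a tuple witnessing that $U\cup\{p\}$ is not attainable. Let $\bar d$ contain all these tuples.]

\begin{enumerate}
\item[$\circledast_3$] There are $\bar d_j\equiv_A\bar d$ for $j<j_*<\bar\kappa$ such that $X_A\subseteq\bigcup_jX_{\bar d_j}X^2_{\bar d}$.
\end{enumerate}
[Why? Let $g_j\in X_A$ $(j<j_*)$ represent all types over $\bar d$ realized in $X_A$. By \ref{basic}(2) choose $\bar d_j$ with $g_j\in X_{\bar d_j}$. If $g\equiv_{\bar d}g_j$ then $g\in g_jX^2_{\bar d}$ by \ref{basic}(3).]

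Apply the attainability of $U$ to the concatenation of $\bar d$ and all the $\bar d_j$. We get $\sigma\in\Aut(\gC/A)$ such that $U$ is included in $U(\sigma\bar d)$ and in every $U(\sigma\bar d_j)$. By $\circledast_2$ all these sets equal $U$. So each member of $X_{\sigma\bar d_j}$ has the same type over $N$ as some member of $X_{\sigma\bar d}$, and hence $X_{\sigma\bar d_j}\subseteq X_{\sigma\bar d}X_N^2$. Applying $\sigma$ to $\circledast_3$ gives
\[
X_A\subseteq X_{\sigma\bar d}\,X_N^2\,X^2_{\sigma\bar d}\subseteq Z^3_{AB}\,Z^3_{A\sigma(B')}.
\]
The right side is normal, so it includes $Z_A$. This proves the case $\iota=\infty$.

The same $\sigma$ works in the other cases. Note that a subgroup including $G^\infty_A$ has boundedly many images under $\Aut(\gC/A)$, as each image is a union of cosets of $G^\infty_A$.

For $\iota=00$, the group $H=G^{00}_{AB}G^{00}_{A\sigma(B')}$ is type-definable and includes $G^\infty_A$ by the first case. The intersection of its images is therefore type-definable, $A$-invariant and of bounded index. So it is type-definable over $A$ and includes $G^{00}_A$.

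For $\iota=0$, by compactness $G^0_{AB}G^0_{A\sigma(B')}$ is the intersection of the groups $H=H_1H_2$, where $H_1,H_2$ are normal of finite index and relatively definable over $AB$, $A\sigma(B')$ respectively. Each such $H$ is relatively definable and includes $G^\infty_A$. The relation ``$G\cap\chi(\gC,\bar y)\ne G\cap\chi(\gC,\bar y')$'' is type-definable, so the bounded set of images of $H$ is finite. Their intersection is relatively $A$-definable of finite index, so $H\supseteq G^0_A$.
\end{proof}

\section{On arrays}

Main Claim \ref{main} below is our only use of $n$-dependence. Recall that $T$ is \emph{$n$-dependent} when there are no formula $\varphi(\bar x,\bar y_0,\dots,\bar y_{n-1})$ and tuples $\bar a_{i,t}$ $(i<n,\ t<\omega)$ such that the formulas $\varphi(\bar x,\bar a_{0,\eta(0)},\dots,\bar a_{n-1,\eta(n-1)})$, $\eta\in\omega^n$, are independent.

\begin{definition}\label{array}
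Fix $n\ge1$. Let $E=\{0,1\}^n\setminus\{\bar0\}$ and $K=K_n=5(2^n-1)$.

\noindent
1) For $\bar g=\langle g_\eps:\eps\in E\rangle$ in $G$ and a tuple or set $\bar a$, let
\[
W(\bar g,\bar a)=Z_{\bar a}\cup\bigcup_{\eps\in E}\bigl(g_\eps^G\cup(g_\eps^{-1})^G\bigr).
\]
Let $\Phi(x,\bar x,\bar y)$ be the type over $\emptyset$ saying that each $x_\eps$ is in $G$ and $x\in W(\bar x,\bar y)^K$. A \emph{test} is a formula $\theta(x,\bar x,\bar y)$ over $\emptyset$, with $\bar y$ finite, which follows from $\Phi$.

\noindent
2) Let $\bar y=\bar y_0\cat\dots\cat\bar y_{n-1}$ and let $J$ be a linear order. An \emph{array on $J$} consists of values $\bar a_{i,t}$ for $\bar y_i$ $(i<n,\ t\in J)$ and values $g_\eta$ for $x$ $(\eta\in J^n)$. We write $\bar a_\eta=\bar a_{0,\eta(0)}\cat\dots\cat\bar a_{n-1,\eta(n-1)}$.

\noindent
3) A \emph{cube} is given by $t_{i,0}<t_{i,1}$ in $J$ for $i<n$. Its vertices are $\eta_\eps=\langle t_{i,\eps(i)}:i<n\rangle$ for $\eps\in\{0,1\}^n$, and $\eta_{\bar0}$ is its bottom vertex. The cube \emph{passes} $\theta$ if $\theta(g_{\eta_{\bar0}},\langle g_{\eta_\eps}:\eps\in E\rangle,\bar a_{\eta_{\bar0}})$ holds.
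\end{definition}

\begin{observation}\label{test}
Let $k\ge1$, $r\ge0$ and $g\in G\setminus D_A^{Kk+r}$. There are a test $\theta$ and a finite $\bar a$ from $A$ such that $\neg\theta(g',\bar g,\bar a)$ holds whenever $g'\in gD_A^r$ and all $g_\eps$ are in $D_A^k$.
\end{observation}

\begin{proof}
A conjunction of finitely many tests, in parameter variables $\bar y^1,\dots,\bar y^s$, is a test in their concatenation. So if the conclusion fails, compactness gives such $g',\bar g$ satisfying $\Phi(g',\bar g,\bar a)$ for every finite $\bar a$ from $A$. By compactness again $g'\in W(\bar g,A)^K\subseteq D_A^{Kk}$. Hence $g\in D_A^{Kk+r}$, a contradiction.
\end{proof}

\begin{mc}\label{main}
Assume $T$ is $n$-dependent, $\theta(x,\bar x,\bar y)$ is a test and $\bar y=\bar y_0\cat\dots\cat\bar y_{n-1}$. Then there are $\ell<\omega$ and a formula $\gamma(x)$ over $\emptyset$, true on $G$, such that every array on $\ell$ whose entries $g_\eta$ satisfy $\gamma$ has a cube which passes $\theta$.
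\end{mc}

\begin{proof}
\underline{Stage A}: Suppose not. By the product Ramsey theorem and compactness there is an array on $\bbQ$ such that:
\begin{enumerate}
\item[(a)] every $g_\eta$ is in $G$, and no cube passes $\theta$;
\item[(b)] if $f_0,\dots,f_{n-1}$ are automorphisms of $(\bbQ,<)$, then the map given by $\bar a_{i,t}\mapsto\bar a_{i,f_i(t)}$ and $g_\eta\mapsto g_{\langle f_i(\eta(i)):i<n\rangle}$ is elementary.
\end{enumerate}
Let $\Ev$ be the set of even natural numbers and let $m=2^{n+1}-2$, so that $K=2m+2^n-1$. For $\nu\in\Ev^n$ put
\[
W_\nu=W(\langle g_{\nu+\eps}:\eps\in E\rangle,\bar a_\nu),\qquad P_\nu=g_\nu^G\,W_\nu^{m+2^n-1}.
\]

\stage{B} There is $\varphi(x,\bar y)$ such that for every $\nu\in\Ev^n$ the set $\varphi(\gC,\bar a_\nu)$ includes $Z^m_{\bar a_\nu}$ and is disjoint from $P_\nu$.

\noindent
[Why? By (a), $g_\nu\notin W_\nu^K$. The set $W_\nu$ is normal, closed under inverses and includes $Z_{\bar a_\nu}$. Hence $Z^m_{\bar a_\nu}\cap P_\nu=\emptyset$. Both sets are type-definable, the first over $\bar a_\nu$. So compactness gives $\varphi$ for $\nu=\bar0$, and by (b) it works for every $\nu$.]

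\stage{C} For $j\le n$, $\rho\in\bbQ^{n-j}$ and finite $u\subseteq\Ev^j$, define $h(\rho,u)\in G$ by induction on $j$. For $j=0$ let $h(\rho,u)=g_\rho$ if $u\ne\emptyset$, and $h(\rho,\emptyset)=1$. For $j>0$ let $u_t=\{\eta:\langle t\rangle\cat\eta\in u\}$ and
\[
h(\rho,u)=\Bigl(\prod_{t\in\Ev}h(\rho\cat\langle t+1\rangle,u_t)\Bigr)^{-1}\prod_{t\in\Ev}h(\rho\cat\langle t\rangle,u_t).
\]
Products are taken in increasing order of $t$. Almost all factors are $1$, since $h(\rho',\emptyset)=1$ for every $\rho'$. Note that $h(\rho,u)$ is a group word in elements $g_{\rho\cat\eta}$, and that the word and the $\eta$'s depend only on $u$.

In the next two stages fix $\nu\in\Ev^n$ and write $Z=Z_{\bar a_\nu}$.

\stage{D} If $j>0$, $i=n-j$ and $s=\nu(i)$, then
\[
h(\rho,u)\in Z^2\cdot\bigl(h(\rho\cat\langle s+1\rangle,u_s)^{-1}\bigr)^G\cdot h(\rho\cat\langle s\rangle,u_s)^G .
\]
[Why? For rational $\delta\in[0,1]$ let
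\[
L_\delta=\prod_{t\in\Ev,\,t<s}h(\rho\cat\langle t+\delta\rangle,u_t),\qquad
R_\delta=\prod_{t\in\Ev,\,t>s}h(\rho\cat\langle t+\delta\rangle,u_t).
\]
Let $\delta_1<\dots<\delta_r$ and $\delta'_1<\dots<\delta'_r$ be rationals in $[0,1]$. Some automorphism of $(\bbQ,<)$ fixes $s$ and maps $t+\delta_l$ to $t+\delta'_l$, for all $l$ and the finitely many relevant even $t\ne s$. Use it as $f_i$ in (b), with the identity in the other coordinates. This shows that $\langle L_\delta\rangle_\delta$ and $\langle R_\delta\rangle_\delta$ are indiscernible over $\bar a_\nu$. Hence $L_1^{-1}L_0$ and $R_1^{-1}R_0$ belong to $Z$. Writing $h_\delta=h(\rho\cat\langle s+\delta\rangle,u_s)$, we have
\[
h(\rho,u)=(L_1h_1R_1)^{-1}L_0h_0R_0=(R_1^{-1}R_0)\cdot R_0^{-1}\bigl(h_1^{-1}(L_1^{-1}L_0)h_0\bigr)R_0 .
\]
As normal sets commute, this suffices.]

\stage{E} Let $\nu'$ consist of the last $j$ coordinates of $\nu$. If $\nu'\notin u$ then $h(\rho,u)\in Z^{2^{j+1}-2}$. If $\nu'\in u$ then
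\[
h(\rho,u)\in Z^{2^{j+1}-2}\prod_{\eps\in\{0,1\}^j}\bigl(g^{\pm1}_{\rho\cat(\nu'+\eps)}\bigr)^G,
\]
where the exponent is $(-1)^{\sum_l\eps(l)}$.

\noindent
[Why? For $j=0$ this is the definition. The induction step is Stage D, since $2+2(2^j-2)=2^{j+1}-2$.]

\stage{F} For finite $u\subseteq\Ev^n$ let $h_u=h(\langle\rangle,u)$. By Stage E for $j=n$, we have $h_u\in Z^m_{\bar a_\nu}$ when $\nu\notin u$, and $h_u\in P_\nu$ when $\nu\in u$. By Stage B, $\varphi(h_u,\bar a_\nu)$ holds iff $\nu\notin u$. So the formulas $\varphi(x,\bar a_\nu)$, $\nu\in\Ev^n$, are independent, contradicting $n$-dependence.
\end{proof}

\section{On 2-dependent $T$}

We can now prove the main result.

\begin{theorem}\label{two}
Assume $T$ is 2-dependent. For any sets $A,B$ there is $C\subseteq A$ with $|C|\le|T|+|B|$ such that, for each $\iota\in\{0,00,\infty\}$,
\[
G^\iota_{AB}=G^\iota_A\cap G^\iota_{CB}.
\]
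Moreover, $D_A^k\cap D^k_{CB}\subseteq D_{AB}^{63k}$ for every $k\ge1$.
\end{theorem}

\begin{proof}
By \ref{basic}(5) the last sentence implies the equality. It is preserved when $C$ grows, so it suffices to find $C$ for fixed $\iota$ and $k$. Let $\lambda=|T|+|B|$ and suppose there is no such $C$.

\begin{enumerate}
\item[$\circledast_1$] There are $g_\alpha\in D_A^k$ and countable $C_\alpha\subseteq A$ for $\alpha<\lambda^+$, such that $g_\alpha\notin D^{63k}_{C_\alpha B}$, and $g_\beta\in D^k_{C_\alpha B}$ for $\alpha<\beta$.
\end{enumerate}
[Why? At step $\beta$ let $g_\beta$ witness the failure of $C=\bigcup_{\alpha<\beta}C_\alpha$. Then choose $C_\beta$ by \ref{local}.]

\begin{enumerate}
\item[$\circledast_2$] After passing to a subsequence indexed by $\omega$, there are a test $\theta$, a finite $\bar b$ from $B$ and finite $\bar c_\alpha$ from $C_\alpha$, such that $\neg\theta(g',\bar g,\bar c_\alpha\cat\bar b)$ holds whenever $g'\in g_\alpha D^{3k}_{C_\alpha B}$ and all $g_\eps$ are in $D^{4k}_{C_\alpha B}$.
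\end{enumerate}
[Why? We have $K_2=15$ and $63k=15\cdot4k+3k$. So \ref{test} gives $\theta_\alpha,\bar c_\alpha,\bar b_\alpha$ for each $\alpha<\lambda^+$. There are at most $\lambda$ possible pairs $(\theta_\alpha,\bar b_\alpha)$.]

\begin{enumerate}
\item[$\circledast_3$] There are $\sigma_t\in\Aut(\gC/A)$ for $t<\omega$ such that, with $B_t=\sigma_t(B)$ and $B_{<t}=\bigcup_{s<t}B_s$, we have $D_A^k\subseteq D^{3k}_{AB_{<t}}D^{3k}_{AB_t}$.
\end{enumerate}
[Why? Apply \ref{amalg} successively, and recall that normal sets commute.]

As $\sigma_t$ fixes $A$, we have $\sigma_t(g_\alpha)\in D_A^k$. So by $\circledast_3$ we can choose
\[
g_{\alpha,t}\in D^{3k}_{AB_{<t}}\cap\sigma_t(g_\alpha)D^{3k}_{AB_t}\qquad(\alpha,t<\omega).
\]
Together with the tuples $\bar c_\alpha$ and $\sigma_t(\bar b)$, these elements of $G$ form an array on $\omega$.

\begin{enumerate}
\item[$\circledast_4$] No cube of this array passes $\theta$.
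\end{enumerate}
[Why? Let $\alpha<\beta$ and $s<t$, and put $D=D_{C_\alpha B_s}=\sigma_s(D_{C_\alpha B})$. This set includes $D_{AB_s}$ and $D_{AB_{<t}}$. Hence
\[
g_{\alpha,s}\in\sigma_s(g_\alpha)D^{3k},\qquad g_{\beta,s}\in\sigma_s(g_\beta)D^{3k}\subseteq D^{4k},\qquad g_{\alpha,t},\,g_{\beta,t}\in D^{3k},
\]
where the middle inclusion uses $\circledast_1$. Now apply $\sigma_s$ to $\circledast_2$, noting that it fixes $\bar c_\alpha$.]

But $\circledast_4$ contradicts \ref{main}.
\end{proof}

\begin{conclusion}
Assume $T$ is 2-dependent, $A,B$ are any sets and $\iota\in\{0,00,\infty\}$.

\noindent
1) $(G^\iota_A:G^\iota_{AB})\le2^{|T|+|B|}$.

\noindent
2) Some model $N\supseteq B$ of cardinality $\le|T|+|B|+\aleph_1$ satisfies $G^\iota_{AN}=G^\iota_A\cap G^\iota_N$.
\end{conclusion}

\begin{proof}
1) By \ref{two}, $G^\iota_A/G^\iota_{AB}$ embeds in $G/G^\iota_{CB}$. Now use \ref{basic}(4).

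2) Choose an increasing chain $\langle N_i:i<\omega_1\rangle$ of models of that size which include $B$, such that $N_{i+1}$ includes the set $C$ given by \ref{two} for $(A,N_i)$. Let $N$ be its union. If $g\in D_A^k\cap D_N^k$ then $g\in D^{63k}_{AN_i}$ for every $i$. So $g\in D^{63k}_{AN}$ by \ref{local}.
\end{proof}

\section{On $n$-dependent $T$}

Here we have several sets $B_i$, and we need copies of them which fit together in all combinations. Two tuples of the same length have the same \emph{$\Delta$-type} if each formula of $\Delta$ has the same truth value on any two corresponding finite sequences of their entries.

\begin{definition}\label{free}
Let $\mu\in\{\aleph_0,\aleph_1\}$. The sets $B_0,\dots,B_{m-1}$ are \emph{$\mu$-free over $A$} when the following holds. Let $\bar b_i$ be a tuple from $B_i$ of length $<\mu$ for $i<m$, let $\Delta$ be a set of $<\mu$ formulas over $A$, and let $\ell<\omega$. Then there are tuples $\bar b_{i,t}$ from $A$ $(i<m,\ t<\ell)$ such that for every $\eta\in\ell^m$:
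\begin{enumerate}
\item[$(*)_\eta$] $\bar b\cat\bar p_\eta$ and $\bar b_\eta\cat\bar p_\eta$ have the same $\Delta$-type.
\end{enumerate}
Here $\bar b=\langle\bar b_i:i<m\rangle$, $\bar b_\eta=\langle\bar b_{i,\eta(i)}:i<m\rangle$ and $\bar p_\eta=\langle\bar b_{i,t}:i<m,\ t<\eta(i)\rangle$.
\end{definition}

The hypothesis of part (1) below is generic position in the sense of \cite{CH2}, \cite{CH3}, with the demands on the cardinals relaxed.

\begin{claim}\label{freeex}
1) Let $M_0\prec\dots\prec M_{m-1}=M$, and let $\kappa_i\ge\mu$ be cardinals with $\kappa_{i+1}>|M_i|$. Assume that for each $i<m$, the type of any tuple of length $<\mu$ from $B_i$ over any subset of $MB_0\dots B_{i-1}$ of cardinality $<\kappa_i$ is realized in $M_i$. Then the $B_i$ are $\mu$-free over $M$.

\noindent
2) Let $M$ be any model. Let $p_0,\dots,p_{m-1}$ be global types finitely satisfiable in $M$, such that $p_i\otimes p_j=p_j\otimes p_i$ for $i\ne j$. If enumerations of the $B_i$ realize the restriction of $p_0\otimes\dots\otimes p_{m-1}$ to $M$, then the $B_i$ are $\aleph_0$-free over $M$. In particular, a single set is $\aleph_0$-free over every model.
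\end{claim}

\begin{proof}
1) Let $A'$ be the set of parameters of $\Delta$ and let $M_{-1}=\emptyset$. By downward induction on $i$ and upward induction on $t$, choose $\bar b_{i,t}$ in $M_i$ realizing the type of $\bar b_i$ over
\[
A'\cup M_{i-1}\cup\{\bar b_j:j<i\}\cup\{\bar b_{i,s}:s<t\}\cup\{\bar b_{j,s}:j>i,\ s<\ell\}.
\]
In $\bar b\cat\bar p_\eta$ replace $\bar b_i$ by $\bar b_{i,\eta(i)}$, for $i=m-1,\dots,0$ in this order. No step changes the type over $A'$.

2) Restricting the variables, we may assume that the given finite $\bar b$ realizes the product over $M$. Put $\bar b'_{i,\ell}=\bar b_i$. For $t<\ell$, going downward in the lexicographic order of the pairs $(t,i)$, let $\bar b'_{i,t}$ realize $p_i$ over $M\bar b$ and the tuples already chosen. The product of invariant types is associative, and $p_i,p_j$ commute for $i\ne j$. So, with the variables suitably arranged, both $\bar b\cat\bar p'_\eta$ and $\bar b'_\eta\cat\bar p'_\eta$ realize $\bigotimes_ip_i^{\otimes(\eta(i)+1)}$ over $M$. Thus the $\bar b'_{i,t}$ $(t<\ell)$ satisfy all the $(*)_\eta$. These demands form one formula over $M\bar b$, and the type of $\langle\bar b'_{i,t}:i<m,\ t<\ell\rangle$ over $M\bar b$ is finitely satisfiable in $M$. So they can be met in $M$.
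\end{proof}

\begin{theorem}\label{many}
Assume $T$ is $n$-dependent, $\iota$ and $\mu$ are as in \ref{D}, and $B_0,\dots,B_{m-1}$ are $\mu$-free over $A$. Let $B=\bigcup_iB_i$, $B^i=\bigcup_{j\ne i}B_j$ and $K=5(2^n-1)$.

\noindent
1) If $m=n$ then $G^\iota_{AB}=\bigcap_{i<m}G^\iota_{AB^i}$. Moreover, $\bigcap_{i<m}D^k_{AB^i}\subseteq D^{Kk}_{AB}$ for all $k\ge1$.

\noindent
2) If $m=n-1$ then there is $C\subseteq A$ with $|C|\le|T|+|B|$ such that $G^\iota_{AB}=G^\iota_{CB}\cap\bigcap_{i<m}G^\iota_{AB^i}$. Moreover, $D^k_{CB}\cap\bigcap_{i<m}D^k_{AB^i}\subseteq D^{Kk}_{AB}$ for all $k\ge1$.
\end{theorem}

\begin{proof}
We prove both parts together. As in \ref{two}, it suffices to prove the last inclusion for a fixed $k$. Suppose it fails.

\stage{A} There are a test $\theta$, finite tuples $\bar b_i$ from $B_i$ with concatenation $\bar b$, a number $\ell$, a formula $\gamma$, and $g_\alpha\in G$, $C_\alpha\subseteq A$ and finite $\bar c_\alpha$ from $C_\alpha$ for $\alpha\in S$, such that:
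\begin{enumerate}
\item[(a)] $S=\{0\}$ in part (1), and $S=\{0,\dots,\ell-1\}$ in part (2);
\item[(b)] $g_\alpha\in D^k_{AB^i}$ for all $i<m$, and $g_\beta\in D^k_{C_\alpha B}$ for $\alpha<\beta$;
\item[(c)] $\neg\theta(g_\alpha,\bar g,\bar b\cat\bar c_\alpha)$ holds whenever all $g_\eps$ are in $D^k_{C_\alpha B}$;
\item[(d)] $\ell,\gamma$ are as in \ref{main} for $\theta$, where the $n$ blocks of variables correspond to $\bar b_0,\dots,\bar b_{n-2},\ \bar b_{n-1}\cat\bar c_0$ in part (1), and to $\bar b_0,\dots,\bar b_{n-2},\ \bar c_\alpha$ in part (2).
\end{enumerate}
[Why? In part (1) let $g_0$ be a counterexample, let $C_0=A$, and use \ref{test} with $r=0$. In part (2) choose $(g_\alpha,C_\alpha)$ for $\alpha<(|T|+|B|)^+$, satisfying (b) and $g_\alpha\notin D^{Kk}_{C_\alpha B}$, as in $\circledast_1$ of \ref{two}. Apply \ref{test} to each $\alpha$. Infinitely many $\alpha$ give the same $\theta$ and $\bar b_i$. Now choose $\ell,\gamma$ and keep $\ell$ of these $\alpha$.]

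\stage{B} After lengthening the $\bar b_i$ to tuples from $B_i$ of length $<\mu$ (the new entries being dummy in $\theta$), there are formulas $\psi_\alpha(x,\bar y)$ over $A$ and sets $q_\alpha(\bar y)\subseteq\tp(\bar b/A)$ of cardinality $<\mu$, for $\alpha\in S$, such that:
\begin{enumerate}
\item[(e)] $D^k_{C_\alpha B}\subseteq\psi_\alpha(\gC,\bar b)$;
\item[(f)] $\neg\theta(g_\alpha,\bar g,\bar b\cat\bar c_\alpha)$ holds whenever all $g_\eps$ are in $\psi_\alpha(\gC,\bar b)$;
\item[(g)] if $\bar b^*$ realizes $q_\alpha$ then $D^k_{A\bar b^*}\subseteq\psi_\alpha(\gC,\bar b^*)$.
\end{enumerate}
[Why? By (c) and compactness, some formula over $C_\alpha B$ satisfies (e) and (f). Apply \ref{local} to it, and recall that $S$ is finite.]

\stage{C} Let $\bar y=\langle\bar y_i:i<m\rangle$ be the variables for $\bar b$, and let $\bar z_{i,t}$ be copies of $\bar y_i$. For $\nu\le\eta$ in $\ell^m$, ordered coordinatewise, let $\bar y[\nu,\eta]$ be the tuple whose $i$-th block is $\bar y_i$ if $\nu(i)=\eta(i)$, and is $\bar z_{i,\nu(i)}$ otherwise. Let $\chi_\eta$ be the formula over $A$, in the variables $\bar y$ and $\bar z_{i,t}$ $(t<\eta(i))$, saying that there are $w_\alpha$ $(\alpha\in S)$ satisfying $\gamma$ such that:
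\begin{enumerate}
\item[(i)] $\psi_\alpha(w_\beta,\bar y)$ for $\alpha<\beta$ in $S$;
\item[(ii)] $\psi_\alpha(w_\beta,\bar y[\nu,\eta])$ for all $\alpha,\beta\in S$ and all $\nu\le\eta$ with $\nu\ne\eta$;
\item[(iii)] $\forall\bar x\,\bigl[\bigwedge_{\eps\in E}\psi_\alpha(x_\eps,\bar y)\to\neg\theta(w_\alpha,\bar x,\bar y\cat\bar c_\alpha)\bigr]$ for $\alpha\in S$.
\end{enumerate}
Let $\Delta$ consist of the $\chi_\eta$ and the members of the $q_\alpha$. Choose $\bar b_{i,t}$ from $A$ as in \ref{free}.

\stage{D} $\chi_\eta(\bar b,\bar p_\eta)$ holds, with witnesses $g_\alpha$.

\noindent
[Why? Clause (i) holds by (b) and (e), and clause (iii) by (f). For (ii), let $\bar b^*$ be the value of $\bar y[\nu,\eta]$ at $\bar b\cat\bar p_\eta$. Its value at $\bar b_\eta\cat\bar p_\eta$ is $\bar b_\nu$. By $(*)_\nu$ the tuple $\bar b_\nu$ realizes $q_\alpha$, so by $(*)_\eta$ also $\bar b^*$ does. Take $i$ with $\nu(i)<\eta(i)$. Then $\bar b^*$ is from $AB^i$, so by (b) and (g),
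\[
g_\beta\in D^k_{AB^i}\subseteq D^k_{A\bar b^*}\subseteq\psi_\alpha(\gC,\bar b^*).\,]
\]

\stage{E} By $(*)_\eta$ also $\chi_\eta(\bar b_\eta,\bar p_\eta)$ holds. Let $g_{\eta,\alpha}$ $(\alpha\in S)$ witness it. With the $\bar b_{i,t}$ and $\bar c_\alpha$ grouped as in (d), these form an $n$-dimensional array on $\ell$ whose entries satisfy $\gamma$. (In part (1), $\alpha$ is always $0$ and is not a coordinate.)

Consider a cube with bottom vertex $(\nu,\alpha)$, and let $(\eta,\beta)$ be another vertex. Then $\psi_\alpha(g_{\eta,\beta},\bar b_\nu)$ holds, by (i) if $\eta=\nu$ and by (ii) otherwise. So by clause (iii) of $\chi_\nu$ the cube does not pass $\theta$. This contradicts (d).
\end{proof}

\begin{remark}
For $n=1$, part (1) and \ref{freeex}(2) give $G^\infty_{MB}=G^\infty_M$ for every model $M$ and set $B$. This is the existence of $G^\infty$ from \cite{Sh886}, \cite{Gi}.
\end{remark}

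\section{Examples}

We show that the cardinal in \ref{two} is optimal and that freeness cannot be omitted from \ref{many}. By a \emph{tree} we mean a meet-semilattice in which the elements below any given one are linearly ordered. Recall that finite trees have disjoint amalgamation, and that adding one node to a subtree generates at most one further node.

\begin{example}\label{Tn}
Let $n\in\{2,3\}$. Consider the finite structures consisting of a tree $P$, a vector space $G$ over $\mathbb F_2$, and a map $[\,\cdot\,;\,\cdot\,]:G\times P^{n-1}\to\mathbb F_2$ which is linear in the first argument and is coded by a relation. They form a uniformly locally finite Fra\"\i ss\'e class: amalgamate the trees disjointly and the spaces freely, and then extend the functionals. The theory $T_n$ of the limit eliminates quantifiers. Let $P(A)$ be the set of nodes of the substructure generated by $A$.

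\begin{enumerate}
\item[$\odot_1$] $T_n$ is $n$-dependent.
\end{enumerate}
[Why? A set of size $r$ generates $O(r)$ nodes and a space of dimension $\le r$. A further tuple of fixed length adds $O(1)$ nodes and dimensions. So its type over the set is determined by $O(r^{n-1})$ bits. A failure of $n$-dependence would give $2^{s^n}$ types over $O(s)$ parameters, for every $s$.]

\begin{enumerate}
\item[$\odot_2$] For each $\iota$, $G^\iota_A$ equals $A^\perp:=\{g:[g;\bar p]=0\text{ for all }\bar p\in P(A)^{n-1}\}$.
\end{enumerate}
[Why? Clearly $G^0_A\subseteq A^\perp$. Let $V$ be the span of $A\cap G$, and choose $x_t\in A^\perp$ $(t<\omega)$ linearly independent over $V$. This sequence is indiscernible over $A$. Any $g\in A^\perp\setminus V$ has the type of $x_0+x_1$ over $A$, so lies in $X_A$. Any $g\in A^\perp\cap V$ is a sum $(g+x_0)+x_0$ of two such elements.]

\begin{enumerate}
\item[$\odot_3$] If $P(A)^{n-1}\not\subseteq\bigcup_{j<r}P(A_j)^{n-1}$, then $\bigcap_{j<r}G^\iota_{A_j}\not\subseteq G^\iota_A$.
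\end{enumerate}
[Why? By $\odot_2$, since a new vector can be given arbitrary values on a small set of tuples of nodes.]
\end{example}

\begin{example}\label{sharp}
The bound $|T|+|B|$ in \ref{two} is optimal.

Let $\lambda$ be infinite and work in $T_2$. Take nodes $e_i$ $(i<\lambda)$ above a node $e_*$, any two of which have meet $e_*$. Take $a_i,b_i>e_i$ with $a_i\wedge b_i=e_i$. Let $A=\{a_i:i<\lambda\}$ and $B=\{b_i:i<\lambda\}$. If $C\subseteq A$ omits $a_i$, then $e_i\in P(AB)\setminus(P(A)\cup P(CB))$. So by $\odot_3$ only $C=A$ works. Here $T$ is countable and $|C|=|B|=\lambda$.

To get $|B|=1$ and $|C|=|T|=\lambda$, add a sort $Q$ and functions $f_i:Q\to P$ for $i<\lambda$. For each finite set of the $f_i$ we again have a uniformly locally finite Fra\"\i ss\'e class. The theories of the limits cohere, since further functions can be defined arbitrarily on new points of $Q$. Their union eliminates quantifiers and satisfies $\odot_1$--$\odot_3$, by the same proofs. Now replace $B$ by $\{b\}$, where $f_i(b)=b_i$ for all $i$.
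\end{example}

\begin{example}\label{tree}
Let $T=T_3$ and let $\kappa$ be regular and uncountable. There are a $\kappa$-saturated model $M$ and nodes $b_0,b_1$ such that:
\begin{enumerate}
\item[(a)] for $i=0,1$, the type of $b_i$ over any subset of $Mb_{1-i}$ of cardinality $<\kappa$ is realized in $M$;
\item[(b)] for every $\iota$ and every $C\subseteq M$ with $|C|<\kappa$,
\[
G^\iota_{Mb_0b_1}\ne G^\iota_{Mb_0}\cap G^\iota_{Mb_1}\cap G^\iota_{Cb_0b_1}.
\]
\end{enumerate}

Call a set $F$ of nodes outside a substructure $M'$ \emph{null over $M'$} if $[g;\bar p]=0$ whenever $g\in G\cap M'$ and $\bar p$ is from $P(M')\cup F$ with an entry in $F$. By induction on $\alpha<\kappa$ choose increasing $\kappa$-saturated models $M_\alpha$ and nodes $c_\alpha<e_\alpha$ such that:
\begin{itemize}
\item $c_\alpha\in M_\alpha$, and $e_\beta\in M_\alpha$ and $e_\beta<c_\alpha$ for $\beta<\alpha$;
\item $e_\alpha\wedge p=c_\alpha\wedge p$ for all $p\in P(M_\alpha)$, and $\{e_\alpha\}$ is null over $M_\alpha$.
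\end{itemize}
Then $M=\bigcup_\alpha M_\alpha$ is $\kappa$-saturated, and the chain $\langle e_\alpha:\alpha<\kappa\rangle$ has no upper bound in $M$. Add a node $e$ above this chain and nodes $b_0,b_1>e$ with $b_0\wedge b_1=e$, making $\{e,b_0,b_1\}$ null over $M$. By quantifier elimination this extension embeds in $\gC$ over $M$. For $p\in P(M_\alpha)$ we have $e\wedge p=b_i\wedge p=c_\alpha\wedge p$.

For (a), by symmetry let $i=0$. Let $M'\subseteq M$ be a substructure of cardinality $<\kappa$. We may assume $c_\alpha\in M'\subseteq M_\alpha$ for some $\alpha$. By saturation choose $d\in P(M)$ with $d>e_\alpha$ and $d\wedge e_{\alpha+1}=e_\alpha$, such that $\{e_\alpha,d\}$ is null over $M'$. Then $d\wedge b_1=e_\alpha$. The triples $(d,e_\alpha,b_1)$ and $(b_0,e,b_1)$ are both null over $M'$ and give isomorphic tree extensions of $P(M')$. So $d$ realizes $\tp(b_0/M'b_1)$.

For (b), choose $p\in P(M)\setminus P(Cb_0b_1)$. The pair $(p,e)$ is from $P(Mb_0b_1)$. It is not from $P(Cb_0b_1)$, nor from $P(Mb_i)=P(M)\cup\{b_i\}$ for either $i$. Now apply $\odot_3$.

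The same construction in $T_2$ gives (a) together with $G^\iota_{Mb_0b_1}\ne G^\iota_{Mb_0}\cap G^\iota_{Mb_1}$, as witnessed by $e$. So in neither part of \ref{many} can freeness be replaced by condition (a).
\end{example}

\begin{discussion}
1) We do not know whether $\aleph_0$-freeness suffices in \ref{many} for $\iota=00$. For part (2) with $n=2$ no freeness is needed, by \ref{two}.

\noindent
2) The theories in \ref{Tn} have the strict order property. It is natural to ask whether, for simple $n$-dependent $T$, forking independence over a model can replace freeness.
\end{discussion}

\begin{thebibliography}{Sh886}

\bibitem[BS]{BS} J. T. Baldwin and J. Saxl, \emph{Logical stability in group theory}, J. Austral. Math. Soc. Ser. A \textbf{21} (1976), 267--276.

\bibitem[CH2]{CH2} A. Chernikov and N. Hempel, \emph{On $n$-dependent groups and fields II}, with an appendix by M. Bays, Forum Math. Sigma \textbf{9} (2021), e38.

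\bibitem[CH3]{CH3} A. Chernikov and N. Hempel, \emph{On $n$-dependent groups and fields III. Multilinear forms and invariant connected components}, arXiv:2412.19921.

\bibitem[Gi]{Gi} J. Gismatullin, \emph{Model theoretic connected components of groups}, Israel J. Math. \textbf{184} (2011), 251--274.

\bibitem[Ha]{Ha} J. Hanson, \emph{Bounded ultraimaginary independence and its total Morley sequences}, arXiv:2201.03631.

\bibitem[He]{He} N. Hempel, \emph{On $n$-dependent groups and fields}, Math. Log. Q. \textbf{62} (2016), 215--224.

\bibitem[Sh876]{Sh876} S. Shelah, \emph{Minimal bounded index subgroup for dependent theories}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1087--1091.

\bibitem[Sh886]{Sh886} S. Shelah, \emph{Definable groups for dependent and 2-dependent theories}, Sarajevo J. Math. \textbf{13(25)} (2017), 3--25.

\end{thebibliography}

\end{document}
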